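\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{The Distortion-Rate Function of the Gaussian Cascade When $R_2\ge R_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent Gaussian sources $X$ and $Y$ are observed at the first two nodes of a cascade with link rates $R_1$ and $R_2$, and the third node estimates $X+Y$. We determine the minimum mean squared error for all variances and all rates with $R_2\ge R_1$. The optimal code uses a tactic in addition to forwarding and recompression. The first encoder selects a subspace in which its source is unusually large, the name of that subspace is forwarded, and the component inside it is recompressed. As a consequence we obtain necessary and sufficient conditions for each of the two classical tactics to be optimal.

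The converse starts from the fact that an optimal first encoder has convex cells. A sharp inequality for log-concave functions then bounds the entropy of the relay's estimate. For slower second links we show that the new code is within $0.27$ bit of optimal, and that it is not always exactly optimal.
\end{abstract}

\section{Introduction}

A node that relays data toward a fusion center often holds a measurement of its own, which it must merge with a description that has already been quantized. Cuff, Su, and El Gamal \cite{CSE} isolated this difficulty in a network of three nodes. Encoder 1 describes $X$ to Encoder 2 at rate $R_1$. Encoder 2 observes $Y$ and sends one message, at rate $R_2$, to a decoder that wants a function of both sources.

Their main example is the sum of two Gaussian sources with variances $P_X$ and $P_Y$. Encoder 2 can \emph{forward} the first message and describe $Y$ separately, or it can estimate the sum and \emph{recompress} that estimate. Which of these is better depends on whether $R_1$ is below or above $\frac12\log(P_X/P_Y)$. The converse in \cite{CSE} is the cut-set bound, which comes within one bit of the sum-rate when $P_X\le P_Y$.

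Exact regions have since been found for cascades with other information patterns, for instance when the first encoder shares the relay's side information \cite{PW} or when the side information is degraded \cite{CPW}. Sums of independent Gaussian sources were studied on larger networks in \cite{SE}. The strongest converse we know is due to Yang, Grover, and Kar \cite{YGK}. They showed that the errors of successive hops add, bounded the entropy of each node's estimate, and obtained the sum-rate to within $O(\sqrt D)$ as the distortion $D$ tends to zero. At positive distortion their bounds leave a gap.

This paper solves the problem for independent sources whenever the second link is at least as fast as the first, and on a further range of rates (Theorem~\ref{main}). It also determines every weighted sum-rate $R_1+\mu R_2$ with $\mu\le1.84$, at every distortion. The threshold of \cite{CSE} turns out to be the limit as $R_2\to\infty$ of the true threshold for forwarding. With equal rates $R>0$, for example, forwarding is optimal exactly when $P_Xe^{-2R}\ge(1.542\ldots)P_Y$.

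The converse must be tight both when the first message can be decoded from the relay's estimate and when it cannot. Following \cite{YGK}, we reduce it to a bound on the entropy of that estimate. The new step is to use the convex cells of Encoder 1 as a decoder for its own message, and to control the loss of this decoder by a functional inequality. We prove that inequality with Ball's self-convolution argument, in the form developed for even log-concave functions by Nakamura and Tsuji \cite{NT}. The passage from even to centered measures follows an idea of Courtade and Wang \cite{CW}. Related doubling arguments are familiar in information theory \cite{GN}.

Two questions remain open. We do not treat correlated sources, for which binning destroys the convexity of the cells. We also do not determine the whole region when the second link is slow. Section~\ref{slow} shows that non-Gaussian codes can do strictly better there, so some restriction on the rates is needed.

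\section{Problem Specifics}

\subsection{Objective}

Logarithms are natural. Write $P=P_X>0$ and $t=P_Y>0$, and let $\gamma_s$ denote the law, or density, of $\mathcal N(0,s\,\mathrm{Id})$. The blocks $X\sim\gamma_P$ and $Y\sim\gamma_t$ in $\R^n$ are independent. A code consists of messages $I=i(X)$ and $J=j(I,Y)$, taking at most $e^{nR_1}$ and $e^{nR_2}$ values, and an estimate $Z=z(J)$. Its distortion is $\frac1n\E|X+Y-Z|^2$. The excess-distortion criterion of \cite{CSE} gives the same region, by the usual repetition and clipping arguments.

\subsection{Rate-Distortion Region}

Let $\mathcal R$ be the closure of the set of triples $(R_1,R_2,D)$ met by some code, and call its points achievable. Let $D(R_1,R_2)$ be the least achievable distortion. Define
\begin{equation}\label{F}
F(R_1,R_2)=\min\left\{(1-\theta)P_0+\theta d_1+Pe^{-2R_2}\Big(\frac{t}{P_0}\Big)^{1-\theta}\Big(\frac{P_1-d_1+t}{P_1}\Big)^{\theta}\right\},
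\end{equation}
where the minimum is over $\theta\in[0,1]$, $P_0>0$ and $0<d_1\le\min\{P_1,t\}$ such that
\[
(1-\theta)P_0+\theta P_1\le P,\qquad P_0^{1-\theta}d_1^{\theta}\ge Pe^{-2R_1}.
\]

\begin{theorem}[Distortion-rate function]\label{main}
For all rates, $D(R_1,R_2)\ge F(R_1,R_2)$. Equality holds whenever
\begin{equation}\label{range}
R_2\ge\min\Big\{R_1,\ \tfrac12\log\Big(1+\frac{P_X}{P_Y}\Big)\Big\}.
\end{equation}
\end{theorem}

Forwarding is the choice $\theta=0$. Recompression is the choice $\theta=1$, $P_1=P$.

The proofs use the following notation. An \emph{allocation} is a random pair $(w,d)$ with finitely many values, where $w\ge0$ and $d>0$. It describes coordinates of variance $w+d$, of which Encoder 1 conveys $w$ and leaves an error $d$. Put
\[
r=\tfrac12\E\log\frac Pd,\qquad \eta=\tfrac12\E\log\frac{P(w+t)}{w+d}.
\]
An allocation is \emph{simple} if it equals $(0,P_0)$ with probability $1-\theta$ and $(P_1-d_1,d_1)$ with probability $\theta$, where $d_1\le\min\{P_1,t\}$. Thus $F$ is the minimum of $\E d+e^{2\eta-2R_2}$ over simple allocations with $\E(w+d)\le P$ and $r\le R_1$.

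\section{General Inner Bound}

Encoder 1 will rotate its source so that it appears to have unequal variances in different directions. The name of the rotation is forwarded, and the rotated source is recompressed. Since the law of $Y$ is rotation invariant, Encoder 2 can work in the new coordinates at no cost.

Let $\mathcal R_{in}$ be the closure of the set of triples for which there is a finitely valued random triple $(w,d,\delta')$, with $(w,d)$ an allocation and $0<\delta'\le w+t$, such that
\[
\E(w+d)\le P,\qquad R_1\ge r,\qquad R_2\ge\eta-\tfrac12\E\log\delta',\qquad D\ge\E(d+\delta').
\]
This region is convex, because such random triples can be mixed.

\begin{theorem}[Inner bound]\label{inner}
$\mathcal R\supset\mathcal R_{in}$.
\end{theorem}

We need two lemmas. In both, $X$ is replaced by another source $X'$, while the symbols of $Y$ keep their Gaussian law.

\begin{lemma}[Recompression \cite{CSE}]\label{recomp}
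Let $X',W,Y,Z$ be real variables with finite second moments. Suppose $(X',W)$ is independent of $Y$, $\E[X'|W]=W$, and $Z$ depends on $(X',W,Y)$ only through $T=W+Y$. Then
\[
\big(I(X';W),\ I(T;Z),\ \E(X'-W)^2+\E(T-Z)^2\big)
\]
is achievable for the sources $X'$ and $Y$.
\end{lemma}

This is \cite[Theorem III.1]{CSE} with $U=\emptyset$ and $V=W$. To pass from finite to real alphabets, quantize the four variables finely. Regenerate the quantized $W$ from the quantized $X'$, and the quantized $Z$ from the quantized $(W,Y)$. The rates do not increase, and the distortion converges.

\begin{lemma}[Rotation]\label{rot}
Let $X'$ consist of i.i.d.\ copies of a random vector with a density, finite entropy $h$ per coordinate, and second moment at most $P$ per coordinate. Put $R_0=\frac12\log(2\pi eP)-h$. If $(R_1,R_2,D)$ is achievable for $X'$ and $Y$, then $(R_1+R_0,R_2+R_0,D)\in\mathcal R$.
\end{lemma}

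\begin{proof}
Fix $\epsilon>0$. Concatenation gives codes for $X'$ of arbitrarily large length $n$, with rates $R_1+\epsilon$, $R_2+\epsilon$ and distortion at most $D+\epsilon/2$. Let $A$ be the set of $x\in\R^n$ such that $|x|^2\le n(P+\epsilon)$, the source density at $x$ is at most $e^{-n(h-\epsilon)}$, and the distortion averaged over $Y$ is at most $D+\epsilon$. By Markov's inequality and the law of large numbers, the probability of $A$ is bounded away from zero. Its volume is therefore at least $e^{n(h-\epsilon)-O(1)}$.

Let $S$ be the sphere of radius $\sqrt{n(P+\epsilon)}$ in $\R^{n+1}$. Let $\tilde A$ consist of the points of $S$ whose first $n$ coordinates lie in $A$. Projection does not increase area, so $\tilde A$ fills a fraction $\beta\ge e^{-n(R_0+O(\epsilon))}$ of $S$. We use a random covering, as in \cite{Wyner}. On average, $\lceil n/\beta\rceil$ independent uniform rotations of $\tilde A$ miss at most a fraction $e^{-n}$ of $S$. Fix a list of rotations that does this well.

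Now code blocks of length $n+1$. Encoder 1 scales $X$ to a point $\tilde X\in S$ and finds a listed rotation $O$ with $O\tilde X\in\tilde A$. It sends the name of $O$, the integer part of the last coordinate of $O\tilde X$, and the old message for the first $n$ coordinates. Encoder 2 forwards the first two items and runs its old code on the first $n$ coordinates of $OY$. The vector $OY$ has law $\gamma_t$ and is independent of $X$. The decoder appends the integer part to its old estimate and applies $O^{-1}$. If no rotation is found, the decoder outputs zero.

Each rate grows by $R_0+O(\epsilon)$, and $\E|\tilde X+Y-Z|^2\le n(D+\epsilon)+O(1)$. Since $\E|X-\tilde X|^2=O(1+n\epsilon^2)$, the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inner}]
By continuity, assume that the probabilities are rational. Let $X'$ have independent Gaussian coordinates with variances $w+d$, in the prescribed proportions. Lemma~\ref{recomp} with Gaussian test channels codes such a coordinate at rates $\frac12\log\frac{w+d}{d}$ and $\frac12\log\frac{w+t}{\delta'}$, with distortion $d+\delta'$. Apply Lemma~\ref{rot}, where $R_0=\frac12\E\log\frac{P}{w+d}$.
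\end{proof}

\section{General Outer Bound}

\subsection{Convex Cells}

Fix Encoder 2 and the decoder. If Encoder 1 observes $x$ and sends $i$, the expected error $\E|x+Y-z(j(i,Y))|^2$ is $|x|^2$ plus an affine function of $x$. Let Encoder 1 send the smallest $i$ that minimizes this error. The distortion does not increase, and each cell $K_i=\{x:i(x)=i\}$ is an intersection of half-spaces. This is the nearest-neighbor condition of vector quantization \cite{GG}. From now on we assume that the cells are convex.

Set
\[
W=\E[X|I],\quad T=W+Y,\quad D_1=\tfrac1n\E|X-W|^2,\quad \eta_T=\tfrac1nh(T)-\tfrac12\log2\pi e .
\]
The error $X-W$ is orthogonal to every function of $(I,Y)$, so the distortion is $D=D_1+\frac1n\E|T-Z|^2$. As in \cite{YGK}, the Shannon lower bound on $I(T;Z)\le nR_2$ gives
\begin{equation}\label{slb}
D\ge D_1+e^{2\eta_T-2R_2}.
\end{equation}
The task is to bound $\eta_T$ from below.

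\subsection{An Inequality for Log-Concave Functions}

\begin{lemma}\label{key}
Fix $\lambda,s,\sigma>0$ and $\tau\ge0$. Let $N\sim\gamma_\tau$ in $\R^n$, and define
\[
k(\kappa)=-\log(1+\kappa s)-\frac{\kappa\tau}{1+\kappa s}+(1+\lambda)\log\Big(1+\frac{\kappa\sigma}{1+\lambda}\Big).
\]
Let $f:\R^n\to[0,\infty)$ be log-concave. Let $\mu$ be a probability measure with mean zero, $\KL(\mu\|\gamma_\sigma)<\infty$ and $\E_\mu\log f>-\infty$. Then
\[
\E\log(f*\gamma_s)(N)\ \ge\ \E_\mu\log f-(1+\lambda)\KL(\mu\|\gamma_\sigma)+\frac n2\inf_{\kappa\ge0}k(\kappa).
\]
\end{lemma}

We use three published facts.
\begin{itemize}
\item Marginals of log-concave functions are log-concave \cite{Pre}.
\item A probability measure with a log-concave density relative to $\gamma_\sigma$ has covariance at most $\sigma\,\mathrm{Id}$ \cite{BL}.
\item If log-concave densities converge in distribution to a density, then the limit is log-concave and the convergence holds almost everywhere \cite[Proposition 2]{CS}.
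\end{itemize}

\begin{proof}
Put $p=1/(1+\lambda)$ and $\|f\|=(\int f^p\,d\gamma_\sigma)^{1/p}$. For log-concave $f$ that is not almost everywhere zero, define
\begin{gather*}
A(f)=\E\log(f*\gamma_s)(N),\qquad \Delta(f)=A(f)-\log\|f\|,\\
\Delta(f,\mu)=A(f)-\E_\mu\log f+\tfrac1p\KL(\mu\|\gamma_\sigma).
\end{gather*}
Such an $f$ lies below the exponential of an affine function, so these quantities are well defined. By the Gibbs variational principle, $\Delta(f,\mu)\ge\Delta(f)$, with equality for the measure $\mu_f\propto f^p\gamma_\sigma$. For centered $\mu$, the same principle gives
\begin{equation}\label{gibbs}
\log(f*\gamma_s)(y)\ge\E_\mu\log f-\KL(\mu\|\gamma_s)-\frac{|y|^2}{2s}.
\end{equation}
The difference $\KL(\mu\|\gamma_\sigma)-\KL(\mu\|\gamma_s)$ is an affine function of the second moment of $\mu$. Hence
\begin{equation}\label{crude}
\Delta(f,\mu)\ge\lambda\,\KL(\mu\|\gamma_\sigma)-C\,(1+\E_\mu|x|^2),
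\end{equation}
where $C$ does not depend on $f$ or $\mu$. If $f$ is even, then $\mu_f$ is centered and has second moment at most $n\sigma$. Therefore the infimum $c_*$ of $\Delta(f)$ over even log-concave $f$ is finite.

\emph{Step 1: doubling.} For any log-concave $f$, not necessarily even, set
\[
f_u(u')=f\Big(\frac{u+u'}{\sqrt2}\Big)f\Big(\frac{u-u'}{\sqrt2}\Big),\qquad \hat f(u)=\|f_u\| .
\]
Each $f_u$ is even and log-concave, so $e^{A(f_u)}\ge e^{c_*}\hat f(u)$. Both sides are zero if $f_u$ vanishes almost everywhere. The function $\hat f$ is log-concave by the first fact. Let
\[
S(y,y')=\int\gamma_s(y-u)\,(f_u*\gamma_s)(y')\,du .
\]
Rotation invariance gives $2A(f)=\E\log S(N,N')$, where $N'$ is an independent copy of $N$. For fixed $y$ and $u$, Jensen's inequality gives
\[
\exp\big(A(f_u)-\E\log S(y,N')\big)\le\E\frac{(f_u*\gamma_s)(N')}{S(y,N')}.
\]
Integrate against $\gamma_s(y-u)\,du$. The right side integrates to one, so $\E\log S(y,N')\ge c_*+\log(\hat f*\gamma_s)(y)$. Averaging over $y=N$ yields
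\begin{equation}\label{double}
2A(f)\ge c_*+A(\hat f).
\end{equation}

\emph{Step 2: even functions.} We first record a semicontinuity property. Suppose that $f_j$ are even and log-concave, $\|f_j\|=1$, $\Delta(f_j)$ is bounded above, and $\mu_{f_j}\to\mu$ weakly. By \eqref{crude}, the divergences $\KL(\mu_{f_j}\|\gamma_\sigma)$ are bounded, so $\mu$ has a density. By the third fact, $f_j$ converges almost everywhere to $f=(d\mu/d\gamma_\sigma)^{1/p}$. This limit is even and log-concave, and $\|f\|=1$. By \eqref{gibbs}, $\log(f_j*\gamma_s)(y)\ge-C'-|y|^2/2s$ uniformly in $j$. Two applications of Fatou's lemma give $\Delta(f)\le\liminf\Delta(f_j)$.

The measures $\mu_{f_j}$ of a minimizing sequence have bounded second moments, so they are tight. It follows that $c_*$ is attained by some $f$. The function $\hat f$ is even and $\|\hat f\|=\|f\|^2$. Thus \eqref{double} gives $\Delta(\hat f)\le2\Delta(f)-c_*=c_*$, and $\hat f$ is also a minimizer.

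The measure $\mu_{\hat f}$ is the law of $(\xi+\xi')/\sqrt2$, where $\xi,\xi'$ are independent with law $\mu_f$. Iterate, and apply the central limit theorem and the semicontinuity property. We obtain a minimizer of the form $e^{-\langle x,Kx\rangle/2}$, where $K$ is positive semidefinite because the minimizer is log-concave. For this function $\Delta=\frac12\sum_i k(\kappa_i)$, summed over the eigenvalues of $K$. Hence $c_*\ge\frac n2\inf k$.

\emph{Step 3: centered measures.} Let $f$ and $\mu$ be as in the statement. Take independent $\xi,\xi'\sim\mu$, and put $U=(\xi+\xi')/\sqrt2$ and $U'=(\xi-\xi')/\sqrt2$. Let $\hat\mu$ be the law of $U$. Then $2\E_\mu\log f=\E\log f_U(U')$. Use the chain rule for divergence, and apply the Gibbs principle to the conditional law of $U'$ given $U$. This gives
\[
2\big(\E_\mu\log f-\tfrac1p\KL(\mu\|\gamma_\sigma)\big)\le\E_{\hat\mu}\log\hat f-\tfrac1p\KL(\hat\mu\|\gamma_\sigma).
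\]
Together with \eqref{double}, we have $2\Delta(f,\mu)\ge c_*+\Delta(\hat f,\hat\mu)$.

The pair $(\hat f,\hat\mu)$ again satisfies the hypotheses, and $\hat\mu$ has the same second moment as $\mu$. After $j$ iterations, \eqref{crude} gives
\[
\Delta(f,\mu)\ge(1-2^{-j})c_*-2^{-j}C\,(1+\E_\mu|x|^2).
\]
Let $j\to\infty$.
\end{proof}

\subsection{Entropy at the Relay}

For $\lambda,b,\nu>0$, $w\ge0$ and $d>0$, define
\[
G(w,d)=\log\frac{w+t}{w+d}-\lambda\log d+bd+\nu w .
\]
The sublevel sets of $G$ are compact. On the line $w=0$, the minimum is attained only at $d=\sigma:=(1+\lambda)/b$, and it equals
\[
G_0=\log t+(1+\lambda)(1-\log\sigma).
\]
Write $V=w+d$ and $v=w+t$. A critical point with $w>0$ satisfies
\begin{equation}\label{crit}
\nu=\frac1V-\frac1v,\qquad b=\frac1V+\frac\lambda d .
\end{equation}
In particular $d<t$. At such a point $bd+\nu w=\lambda+t/v$, so
\begin{equation}\label{diff}
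G(w,d)-G_0=\log\frac{vd}{Vt}-\frac wv+(1+\lambda)\log\frac\sigma d .
\end{equation}

\begin{lemma}\label{unique}
$G$ has at most one local minimizer with $w>0$.
\end{lemma}

\begin{proof}
For $d<t$, the function $G$ is strictly convex in $w$. Its $w$-derivative vanishes when
\[
\frac1V=x(d):=\frac12\Big(\nu+\sqrt{\nu^2+\frac{4\nu}{t-d}}\Big),
\]
and $x(d)$ is convex. Along this curve, the derivative of $G$ with respect to $d$ is
\begin{equation}\label{deriv}
b-\lambda/d-x(d).
\end{equation}
This is strictly concave, so it passes from negative to positive at most once.
\end{proof}

\begin{theorem}[Entropy inequality]\label{entropy}
If the cells of $I$ are convex, then for all $\lambda,b,\nu>0$,
\begin{equation}\label{ent}
2\eta_T+\frac{2\lambda}{n}H(I)+bD_1+\nu(P-D_1)\ \ge\ (1+\lambda)\log P+\min G .
\end{equation}
Moreover, $\min G$ may be replaced by $G(w,d)$ for any critical point with $w>0$ and $G(w,d)\le G_0$.
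\end{theorem}

\begin{proof}
Choose $a$ and $s>0$ with $(1-a)^2/s=\nu$. We guess $I$ from $T$ by adding $\gamma_s$ noise to $aT$ and applying Encoder 1. The guess is $i$ with probability $Q(i|T)=\gamma_s(K_i-aT)$. Hence
\begin{equation}\label{hT}
h(T)=h(Y)+H(I)-H(I|T)\ge h(Y)+H(I)+\E\log Q(I|T).
\end{equation}

Fix a cell of positive probability, with centroid $w_i$. Put
\[
\zeta=(a-1)w_i,\qquad f(x)=\mathbf 1_{K_i}(w_i+x)\,e^{\langle\zeta,x\rangle/s}.
\]
The function $f$ is log-concave. Completing the square gives
\[
Q(i|w_i+Y)=(f*\gamma_s)(aY)\,\exp\Big(-\frac{\langle\zeta,aY\rangle}{s}-\frac{|\zeta|^2}{2s}\Big).
\]
Let $\mu_i$ be the law of $X-w_i$ given $I=i$. It is centered, and $\E_{\mu_i}\log f=0$. Lemma~\ref{key} with $\tau=a^2t$ gives
\[
\E[\log Q(i|T)\mid I=i]\ge-\frac\nu2|w_i|^2-(1+\lambda)\KL(\mu_i\|\gamma_\sigma)+\frac n2\inf k .
\]
Now $\E|W|^2=n(P-D_1)$ and $h(X|I)=h(X)-H(I)$, so
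\[
\E\,\KL(\mu_I\|\gamma_\sigma)=H(I)-\frac n2\log\frac{eP}{\sigma}+\frac{nD_1}{2\sigma}.
\]
Substituting into \eqref{hT}, we find that the left side of \eqref{ent} is at least
\begin{equation}\label{gk}
(1+\lambda)\log P+G_0+\inf_{\kappa\ge0}k(\kappa).
\end{equation}
It remains to choose $a$ and $s$.

\emph{Case 1: $(w,d)$ is a critical point with $w>0$ and $G(w,d)\le G_0$.} Take $a=V/v$ and $s=V(1-a)$. By \eqref{crit}, $(1-a)^2/s=\nu$. At $\kappa_*=1/d-1/V>0$ we have
\[
1+\kappa_*s=\frac{Vt}{vd},\qquad \frac{\kappa_*\tau}{1+\kappa_*s}=\frac wv,\qquad b+\kappa_*=\frac{1+\lambda}{d}.
\]
By \eqref{diff}, $k(\kappa_*)=G(w,d)-G_0\le0=k(0)$. Also
\[
k'(\kappa)=-\frac{s}{1+\kappa s}-\frac{\tau}{(1+\kappa s)^2}+\frac{1+\lambda}{b+\kappa},
\qquad
k'(\kappa_*)=-\frac{d(t-d)}{t}-\frac{d^2}{t}+d=0 .
\]
The sign of $k'$ is that of a quadratic polynomial with leading coefficient $\lambda s^2>0$. If $\kappa_*$ were its smaller root or a double root, then $k$ would increase strictly on $[0,\kappa_*]$. This contradicts $k(\kappa_*)\le k(0)$, so $\kappa_*$ is the larger root. Therefore
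\[
\inf k=\min\{k(0),k(\kappa_*)\}=G(w,d)-G_0 .
\]
This proves the last assertion of the theorem. It also proves \eqref{ent} when $\min G<G_0$.

\emph{Case 2: $\min G=G_0$.} Keep $\lambda,b,\nu$ fixed, and let $m(t')$ be the value of $\min G-G_0$ when $t$ is replaced by $t'$. The function $m$ is continuous and nonincreasing, and $m(t)=0$.

Suppose $m$ takes a negative value. Given $\epsilon>0$, choose $t'>t$ with $-\epsilon<m(t')<0$, and use the $a$ and $s$ that Case 1 provides for $t'$. Lowering $\tau$ from $a^2t'$ to $a^2t$ can only increase $k$, so $\inf k>-\epsilon$.

Otherwise $(0,\sigma)$ is a minimizer for every $t'>t$. The $w$-derivative there, $1/t'-1/\sigma+\nu$, is then nonnegative for all large $t'$. Thus $\nu\ge1/\sigma$. Take $a=0$ and $s=1/\nu\le\sigma$. Then $\tau=0$, and $k\ge0$ by Bernoulli's inequality.

In both situations, \eqref{gk} gives \eqref{ent}.
\end{proof}

\subsection{Matching the Bounds}

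\begin{theorem}[Outer bound]\label{outer}
If the cells of $I$ are convex, there is a simple allocation with
\[
\E(w+d)\le P,\qquad r\le H(I)/n,\qquad \E d\le D_1,\qquad \eta\le\eta_T .
\]
\end{theorem}

\begin{proof}
Consider the vectors
\[
\mathbf c(w,d)=\Big(\log\frac Pd,\ d,\ \log\frac{P(w+t)}{w+d},\ w\Big),\qquad
\mathbf z=\Big(\frac2nH(I),\ D_1,\ 2\eta_T,\ P-D_1\Big).
\]
It suffices to find a simple allocation with $\E\mathbf c\le\mathbf z$.

For $\mathbf y\in(0,\infty)^4$, let $\ell(\mathbf y)=\min_{w,d}\mathbf y\cdot\mathbf c(w,d)$. After division by $y_3$, Theorem~\ref{entropy} says that $\ell(\mathbf y)\le\mathbf y\cdot\mathbf z$. The function $\ell$ is concave. By Danskin's theorem, its supergradients are the averages of $\mathbf c$ over the minimizers. By Lemma~\ref{unique} and \eqref{crit}, each supergradient equals $\E\mathbf c$ for a simple allocation.

For $\epsilon>0$, the function
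\[
\ell(\mathbf y)-\mathbf y\cdot\mathbf z-\epsilon\sum_j(y_j+1/y_j)
\]
tends to $-\infty$ at infinity and at the boundary of the orthant. It therefore has a maximizer. At that point, the vector with coordinates $z_j+\epsilon(1-y_j^{-2})$ is a supergradient of $\ell$. So some simple allocation has $\E c_j\le z_j+\epsilon$ for all $j$.

Let $\epsilon\to0$ along a subsequence on which $\theta$ converges. An atom whose probability $\beta$ tends to zero has $d=O(1/\beta)$. Since $(w+t)/(w+d)\ge\min\{1,t/d\}$, its contribution to each coordinate of $\E\mathbf c$ has nonnegative lower limit. We discard it. For any other atom, $w$ and $d$ are bounded above, and the first coordinate keeps $d$ away from zero. These atoms converge along a further subsequence, and the limit is the required allocation.
\end{proof}

The last paragraph also shows that the minimum in \eqref{F} is attained.

\begin{proof}[Proof of Theorem~\ref{main}]
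Theorem~\ref{outer} and \eqref{slb} give $D\ge F$ for every code. The compactness argument above extends this to the closure $\mathcal R$.

For the reverse inequality, take an optimal simple allocation and put $\delta=e^{2\eta-2R_2}$. If $\delta\le t$, then Theorem~\ref{inner} with $\delta'=\delta$ achieves $F$. We check that \eqref{range} implies $\delta\le t$.

Each atom of a simple allocation satisfies $(w+t)/(w+d)\le t/d$. Thus $e^{2\eta}\le te^{2r}\le te^{2R_1}$, which settles the case $R_2\ge R_1$.

In the remaining case, $R_1>R_2\ge\frac12\log(1+P/t)$. Then $\theta=1$, $P_1=P$, $d_1=Pe^{-2R_1}$ is feasible. By Jensen's inequality, every feasible allocation has $\E d\ge Pe^{-2R_1}$. Comparing objectives shows that the optimal allocation has $e^{2\eta}\le P+t\le te^{2R_2}$.
\end{proof}

\section{Special Cases}

\subsection{Forwarding and Recompression}

Let $\Phi(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda$. This function is increasing. Define $\lambda_0=0.542\ldots$ by $\Phi(\lambda_0)=1$. Since $(w+t)/(w+d)\ge\min\{1,t/d\}$, minimizing over $d$ gives, for $\lambda,\delta>0$,
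\begin{equation}\label{scalar}
\log\frac{w+t}{w+d}-\lambda\log d+\frac d\delta\ \ge\
\min\Big\{\log t+(1+\lambda)\log\frac{e}{(1+\lambda)\delta},\ \ \lambda\log\frac{e}{\lambda\delta}\Big\}.
\end{equation}
The first term is the value of the left side at $(w,d)=(0,(1+\lambda)\delta)$. It is at most the second exactly when $\Phi(\lambda)\ge1+\log(t/\delta)$.

\begin{corollary}[Forward]\label{fwd}
Let $R_2\ge R_1>0$. Put $d'=Pe^{-2R_1}$, $\delta=te^{-2(R_2-R_1)}$ and $\lambda=d'/\delta-1$. The forwarding distortion $d'+\delta$ is optimal if and only if
\[
\lambda>0\quad\text{and}\quad\Phi(\lambda)\ge1+2(R_2-R_1).
\]
\end{corollary}

\begin{proof}
Suppose the condition holds. For a feasible allocation, the objective of \eqref{F} is at least
\[
\E d+\delta(1+2\eta-2R_2-\log\delta)+2\lambda\delta(r-R_1).
\]
By \eqref{scalar}, this expression is smallest at the constant allocation $(0,d')$, where it equals $d'+\delta$.

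Suppose the condition fails. Fix $d_1$ and a large $P_1$, and let $P_0$ solve $P_0^{1-\theta}d_1^\theta=d'$. This choice is feasible for small $\theta$, because $d'<P$. As $P_1\to\infty$, the derivative of the objective at $\theta=0$ tends to
\[
d_1-d'+d'\log(d'/d_1)+\delta\log(d_1/t).
\]
If $\lambda\le0$, this is negative for small $d_1$. If $\lambda>0$, take $d_1=\lambda\delta$, which is below $t$ because $\Phi(\lambda)>1+\log\lambda$. The expression becomes $\delta[\Phi(\lambda)-1-\log(t/\delta)]<0$.
\end{proof}

For $\lambda>0$, the condition can be written as
\[
P_Xe^{-2R_1}\ge e\,(1+1/\lambda)^{-\lambda}\,P_Y .
\]
The factor multiplying $P_Y$ exceeds one, and it tends to one as $R_2\to\infty$. This recovers the threshold of \cite{CSE} as a limit. When $R_1=R_2$, the condition is $\lambda\ge\lambda_0$.

\begin{corollary}[Recompress]
Let $R_1,R_2>0$. Put $d=Pe^{-2R_1}$, $v=P-d+t$ and $\lambda=d(e^{2R_2}-1)/v$. The recompression distortion $d+ve^{-2R_2}$ is optimal if
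\[
d<t\quad\text{and}\quad\log\frac{vd}{Pt}-\frac{P-d}{v}\le(1+\lambda)\log\frac{\lambda+d/P}{1+\lambda}.
\]
In the range \eqref{range}, this condition is also necessary.
\end{corollary}

\begin{proof}
Suppose $d<t$. Put $w=P-d$ and $\delta=ve^{-2R_2}$, and define $\nu$ and $b$ by \eqref{crit}. Then $b-\nu=1/\delta$. By \eqref{diff}, the displayed inequality says that $G(w,d)\le G_0$. If it holds, Theorem~\ref{entropy} gives $2\eta_T+D_1/\delta\ge\log v+d/\delta$. By \eqref{slb},
\[
D\ge D_1+\delta(1+2\eta_T-2R_2-\log\delta)\ge d+\delta .
\]

If $G(w,d)>G_0$, move probability $\epsilon$ to the atom $(0,\sigma)$. Adjust $(w,d)$ by $O(\epsilon)$ to preserve $r$ and $\E(w+d)$. Since $(w,d)$ is critical, $\E G$ falls at first order in $\epsilon$. So does $2\eta+\E d/\delta$, and hence so does the objective of \eqref{F}.

If $d\ge t$, then \eqref{range} forces $R_2\ge R_1$. Recompression exceeds the forwarding distortion by $e^{-2R_2}(P-d)(1-t/d)$. At $d=t$ this is zero, but forwarding is then suboptimal by Corollary~\ref{fwd}, since $\Phi(\lambda)<1+\log(1+\lambda)$.
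\end{proof}

Time sharing between the two tactics corresponds to $P_1=P$. In the range \eqref{range}, however, every optimal choice with $0<\theta<1$ and $d_1<\min\{P_1,t\}$ has $P_0<P<P_1$. To see this, note that the objective decreases in $P_1$, so the variance constraint is tight. If $P_0\ge P_1$, lower $\log P_0$ by $\epsilon/(1-\theta)$ and raise $\log P_1$ and $\log d_1$ by $\epsilon/\theta$. The constraints survive after an $O(\epsilon^2)$ correction to $P_1$. With $\delta=e^{2\eta-2R_2}\le t$, the objective changes by
\[
-\epsilon\Big[P_0-d_1-\frac{\delta(P_1-d_1)}{P_1-d_1+t}\Big]+O(\epsilon^2)<0 .
\]

\subsection{Sum-Rate}

For $\alpha,\delta>0$, let $L(\alpha,\delta)$ and $L_{in}(\alpha,\delta)$ be the infima of $D+2\alpha R_1+2\delta R_2$ over $\mathcal R$ and $\mathcal R_{in}$. Optimizing over $\delta'$ gives
\begin{equation}\label{Lin}
L_{in}=\inf\E\Big[d+\alpha\log\frac Pd+\delta\log\frac{P}{w+d}+\psi(w+t)\Big].
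\end{equation}
The infimum is over allocations with $\E(w+d)\le P$. Here $\psi(v)=v$ for $v\le\delta$, and $\psi(v)=\delta+\delta\log(v/\delta)$ for $v\ge\delta$.

\begin{theorem}
If $\delta\le t$ or $\alpha\ge\lambda_0\delta$, then $L=L_{in}$. In all cases $L\ge L_{in}-\delta/e$. Consequently:
\begin{enumerate}
\item For every $D>0$ and $0<\mu\le1/\lambda_0=1.84\ldots$, the least value of $R_1+\mu R_2$ is the same over $\mathcal R$ and over $\mathcal R_{in}$.
\item If $(R_1,R_2,D)\in\mathcal R$, then $(R_1,R_2+\frac1{2e},D)\in\mathcal R_{in}$. This loss is below $0.27$ bit.
\end{enumerate}
\end{theorem}

\begin{proof}
Add independent Gaussian noise of variance $q\ge0$ to $T$. Apply the Shannon lower bound to the result, and apply Theorem~\ref{outer} with $t+q$ in place of $t$. For every code we obtain an allocation with $\E(w+d)\le P$ and
\begin{equation}\label{noise}
D+2\alpha R_1+2\delta R_2\ge\E\Big[d+\alpha\log\frac Pd+\delta\log\frac{P}{w+d}+\delta+\delta\log\frac{w+t+q}{\delta}-q\Big].
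\end{equation}
If $\delta\le t$, the choice $q=0$ gives $L\ge L_{in}$.

In general, take $q=\max\{0,\delta/e-t\}$. The last three terms of \eqref{noise} sum to at least $\psi(w+t)-\delta/e$. This is immediate when $w+t\ge\delta$. Otherwise it follows from $1+\log y-y\ge-1/e$ on $[1/e,1+1/e]$, applied to $y=(w+t+q)/\delta$.

Next let $\delta>t$ and $\lambda=\alpha/\delta\ge\lambda_0$. Take $q=\delta-t$, and use \eqref{scalar} with $\delta$ in place of $t$. Then \eqref{noise} gives
\[
L\ge t+(\alpha+\delta)\Big(1+\log\frac{P}{\alpha+\delta}\Big).
\]
If $P\ge\alpha+\delta$, the triple $(w,d,\delta')=(0,\alpha+\delta,t)$ attains this bound.

If $P<\alpha+\delta$, a code for variance $P$ also serves a source of variance $\alpha+\delta$, with extra distortion $\alpha+\delta-P$. Encoder 1 splits that source at random into two independent Gaussian parts and ignores one of them. Its randomness can then be fixed at the best value. Hence $L\ge t+P$, which is attained at zero rates.

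The two consequences follow because both regions are closed and convex, and contain every triple that dominates one of their points.
\end{proof}

\subsection{A Slow Second Link}\label{slow}

We finish by showing that Gaussian test channels, even with rotations, do not give the entire region. The perturbation along Hermite polynomials follows the method of Abbe and Zheng \cite{AZ}.

\begin{theorem}
If $P_X/P_Y$ is large enough, then $\mathcal R\ne\mathcal R_{in}$.
\end{theorem}

\begin{proof}
Scale the problem so that $P=2$, and let $t$ be small. Put
\[
d=t^{3/2},\quad w=2-d,\quad v=w+t,\quad \delta=1,\quad \alpha=\lambda=d(1-1/v).
\]
With $\nu=1/2-1/v$ and $b=1+\nu$, the point $(w,d)$ satisfies \eqref{crit}.

\emph{Recompression at $(w,d)$ attains $L_{in}(\alpha,1)$.} Attach the multiplier $\nu$ to the constraint in \eqref{Lin}. It suffices to show that $(w,d)$ minimizes $\tilde G(w',d')$, the function obtained from $G$ by replacing $\log(w'+t)$ with $\psi(w'+t)-1$. A minimizer exists, since $\tilde G\ge G$.

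If $w'>0$ and $w'+t\le1$, then moving variance from $w'$ to $d'$ lowers $\tilde G$. So a minimizer either has $w'=0$ or is a local minimizer of $G$ with $w'>0$. The derivative of \eqref{deriv} at $d$ is $\lambda/d^2-O(1/t)>0$. Thus $(w,d)$ is the local minimizer of Lemma~\ref{unique}. Finally, $\nu=t/4+o(t)$ and $\lambda\log d=o(t)$, so
\[
\tilde G(w,d)=t+o(t),\qquad \min_{d'}\tilde G(0,d')=t-1+(1+\lambda)(1-\log\sigma)=\tfrac54t+o(t).
\]
This proves the claim.

\emph{A non-Gaussian code does better.} Let $W$, $S$ and $Y$ be independent centered real Gaussian variables with variances $w$, $d$ and $t$. Put $X'=W+S$ and $T=W+Y$. Multiply their joint law by $1+\epsilon f$, where $f=g(W)+\phi(W,S)$. Here $g$ is a real trigonometric polynomial and $\phi$ is bounded. Under the Gaussian law we require
\begin{equation}\label{cons}
\E g=\E[W^2g]=\E[S^2\phi]=0,\qquad \E[\phi|W]=\E[S\phi|W]=0 .
\end{equation}
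The new law keeps the second moments of $W$ and $S$, and it keeps the relation $\E[X'|W]=W$.

The new density of $T$ is $\gamma_v\,(1+\epsilon\E[g|T])$, and $\E[g|T]$ is a trigonometric polynomial. The Gaussian conditional expectation of a complex exponential is a nonzero multiple of another one. Hence there is a real trigonometric polynomial $\tilde g$ such that the new density equals $\big(\gamma_{v-1}(1+\epsilon\tilde g)\big)*\gamma_1$. For small $\epsilon$, therefore, $T$ is the sum of a variable $Z$ and independent noise of variance one. This gives $\E(T-Z)^2=1$ and $I(T;Z)=h(T)-\frac12\log2\pi e$.

Apply Lemmas~\ref{recomp} and~\ref{rot}. The distortion remains $d+1$. Let $\mathcal D_T$, $\mathcal D_{X'}$ and $\mathcal D_{S|W}$ be the divergences of the new laws from their Gaussian counterparts, so that $R_0=\mathcal D_{X'}$. The quantity $2\lambda R_1+2R_2$ changes by
\[
-2\mathcal D_T+2\mathcal D_{X'}+2\lambda\mathcal D_{S|W}=\epsilon^2\mathcal Q+O(\epsilon^3),
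\]
where, with norms in Gaussian $L^2$,
\[
\mathcal Q=-\|\E[g|T]\|^2+\|\E[f|X']\|^2+\lambda\|\phi\|^2 .
\]

To make $\mathcal Q$ negative, let $M=\lfloor1/t\rfloor$. Let $H_j$ be the orthonormal Hermite polynomials, evaluated at standardized arguments. The addition formula is
\[
H_M(X')=\sum_j\sqrt{\beta_j}\,H_{M-j}(W)H_j(S),\qquad \beta_j=\binom Mj\Big(\frac d2\Big)^j\Big(\frac w2\Big)^{M-j}.
\]
Put $B=\sum_{j\ge2}\beta_j$, and choose
\[
g=H_M(W),\qquad \phi=-\frac{\sqrt{\beta_0}}{B}\sum_{j\ge2}\sqrt{\beta_j}\,H_{M-j}(W)H_j(S).
\]
Then \eqref{cons} holds and $\E[f|X']=0$. Also $\|\E[g|T]\|^2=(w/v)^M$ and $\|\phi\|^2=\beta_0/B$. Therefore
\[
\mathcal Q=\beta_0\big(\lambda/B-(2/v)^M\big).
\]
As $t\to0$, we have $B\sim t/8$, $\lambda=O(t^{3/2})$ and $(2/v)^M\to e^{-1/2}$. Hence $\mathcal Q<0$ for small $t$.

Finally, approximate $g$ in $L^2$ by a trigonometric polynomial, and approximate each Hermite factor of $\phi$ by a bounded function. These classes are dense, so we can preserve the finitely many orthogonality relations that imply \eqref{cons}. Since $\mathcal Q$ is continuous in $L^2$, it remains negative. Thus $L(\alpha,1)<L_{in}(\alpha,1)$.
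\end{proof}

\end{document}
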